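\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Translation-Invariant Estimates
of Bl{\aa}sten and Sylvester}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bl{\aa}sten and Sylvester that,
for two classes of operators with simple characteristics, $P(D)u=f$ has
a solution with
\[
 \norm{u}_{L^2(D_r)}\le C\sqrt{d_rd_s}\,\norm{f}_{L^2(D_s)},
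\]
where $d_r$ and $d_s$ are the diameters of the observation and source
regions. The proof writes $1/P$ as a combination of logarithmic
derivatives with bounded rational coefficients. One formula covers both
classes, and in fact every operator for which the estimate is true. For
a disconnected set, the diameter may be replaced by the largest measure
of a projection onto a line, which is the quantity used in the original
proof. The original statement has intersections with lines in place of
projections, and we show that in this form it is false.
\end{abstract}

\section{Introduction}

A bound for the field that a source produces in a region should not
change when source and region are moved together. The weighted $L^2$
estimates of Agmon \cite{Agmon}, and their sharp form due to Agmon and
H\"ormander \cite{AH}, single out an origin. Sylvester \cite{Sylvester}
avoided this for the Helmholtz equation by using mixed norms. Bl{\aa}sten
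and Sylvester \cite{BS} then obtained, for a much larger class of
equations, an estimate that refers only to the sizes of the two regions.

Our purpose is to give a simple proof of their theorem. We write
$D=-i\nabla$, let $\mu_1$ be one-dimensional Lebesgue measure, and
measure a bounded open set $\Omega\subset\R^n$ by
\begin{equation}\label{eq:d}
 d(\Omega)=\sup_{|\Theta|=1}\mu_1\{x\cdot\Theta : x\in\Omega\}.
\end{equation}
This is the Euclidean diameter if $\Omega$ is connected. It never exceeds
the Euclidean diameter, or the sum of the diameters of the components. A
\emph{double characteristic} is a common zero of $P$ and $\nabla P$. The
two cases below will be proved as Theorems \ref{th:second} and
\ref{th:higher}.

\begin{theorem*}
Let $P(D)$ be an operator on $\R^n$ with constant complex coefficients.
Suppose that either
\begin{enumerate}
\item $P$ has degree two and no real double characteristics, or
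\item $P$ has degree $N\ge1$ and is admissible
(Definition \ref{def:adm}).
\end{enumerate}
Then there is a constant $C=C(P,n)$ with the following property. Given a
bounded open set $D_s$ and $f\in L^2(D_s)$, extended by zero, the equation
$P(D)u=f$ has a solution $u\in L^2_{loc}(\R^n)$ such that
\begin{equation}\label{eq:main}
 \norm{u}_{L^2(D_r)}\le C\sqrt{d(D_r)\,d(D_s)}\,\norm{f}_{L^2(D_s)}
\end{equation}
for all bounded open sets $D_r$.
\end{theorem*}

This differs from the statement in \cite{BS} in two ways. First, the
coefficients in case 1 need not be real, which answers a question in the
last section of that paper. The second difference is a correction. The
statement in \cite{BS} defines the diameter to be
\begin{equation}\label{eq:ell}
 \ell(\Omega)=\sup_{\text{lines }l}\mu_1(l\cap\Omega),
\end{equation}
but the proof of \cite[Lemma 2.1]{BS} uses it as a bound for the measure
of a projection, that is, as $d(\Omega)$. The two quantities agree for
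convex sets and are comparable for dyadic shells. In general $\ell$ can
be much smaller, and \emph{the theorem is false with $\ell$ in place of
$d$}, already for $\Delta+1$ in the plane. We prove this in Proposition
\ref{prop:false}, by adapting the idea of Cairo's counterexample
\cite{Cairo} to the Mizohata--Takeuchi conjecture.

The only earlier proof we know in this generality is that of \cite{BS}.
It cuts $\widehat f$ into pieces, each supported where the roots of $P$
in some direction are simple. For second order operators this takes a
normal form, several cases, and sublevel set estimates for the cutoffs.
For higher order operators the directions come from discriminants and
Hilbert's basis theorem, and the cutoffs need a second set of multiplier
estimates. We need none of these steps. The residues of a logarithmic
derivative $q'/q$ are the multiplicities of the roots of $q$, so they stay
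bounded when roots collide, and there are no bad directions to avoid. The
analysis reduces to two lemmas in one variable, and the hypotheses on $P$
serve only to check one pointwise inequality. That inequality is also
necessary (Proposition \ref{prop:nec}).

Several ingredients are borrowed. The mixed norms and the reduction to
first order ODE's are those of \cite{Sylvester,BS}. Expanding
$\partial_jP/P$ in partial fractions in order to estimate
$(\partial_jP)(D)u$ by $P(D)u$ is classical; see
\cite[Appendix A]{Agmon}. So is the use of the ratios
$\partial^\alpha P/P$ to bound the distance to the zeros of $P$
\cite[Lemma 11.1.4]{Hormander}. Lemma \ref{lem:rational} is a crude
analogue of a bound known in control theory \cite{BD}, and we prove it
with the averaging formula from Harris's proof \cite{Harris} of the
Russo--Dye theorem. What we add is the rational partition of unity
\eqref{eq:partition} that joins these ingredients. The complete proof of
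the theorem is in Sections \ref{sec:norms}--\ref{sec:higher} and relies on
none of the cited results.

\section{The Helmholtz case}

The idea is easiest to see for $P(\xi)=k^2-|\xi|^2$, $k>0$. This section
is only motivation. Dividing the identity
$P-\xi\cdot\nabla P=k^2+|\xi|^2$ by $(k^2+|\xi|^2)P$ gives
\begin{equation}\label{eq:helm}
 \frac1P=R_1\frac{\partial_1^2P}{\partial_1P}
   -\sum_{j=1}^nR_j\frac{\partial_jP}{P},
 \qquad R_j=\frac{\xi_j}{k^2+|\xi|^2}.
\end{equation}
Consider the $j$th term of the sum as a function of $\tau=\xi_j$, with the
other variables $\xi'$ fixed. The factor $\partial_jP/P$ is a sum of two
fractions $1/(\tau-z)$. Each corresponds to convolution with a function
bounded by one, wherever $z$ lies. The factor $R_j$ corresponds to
convolution with
\[
 \tfrac i2\operatorname{sgn}(t)\,e^{-|t|\sqrt{k^2+|\xi'|^2}},
\]
whose $L^1$ norm is at most $1/k$. The first term of \eqref{eq:helm} is
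similar. Thus every term maps $L^1$ to $L^\infty$ in one coordinate,
uniformly in the remaining frequencies. The next section shows that such
a bound gives \eqref{eq:main}.

\section{Mixed norms}\label{sec:norms}

\begin{definition}
Fix $j\in\{1,\dots,n\}$. Write $x=(t,x')$ and $\xi=(\tau,\xi')$, where
$t=x_j$ and $\tau=\xi_j$. Let $\tilde v(t,\xi')$ be the unitary Fourier
transform of $v$ in $x'$, and set
\[
 \norm{v}_{j,p}=\Big(\int\norm{\tilde v(\cdot,\xi')}_{L^p(\R)}^2
 \,d\xi'\Big)^{1/2}.
\]
\end{definition}

\begin{lemma}\label{lem:mixed}
If $\Omega$ is bounded and open, and $f\in L^2$ vanishes outside $\Omega$,
then
\[
 \norm{v}_{L^2(\Omega)}\le\sqrt{d(\Omega)}\,\norm{v}_{j,\infty},
 \qquad
 \norm{f}_{j,1}\le\sqrt{d(\Omega)}\,\norm{f}_{L^2}.
\]
\end{lemma}

\begin{proof}
The set $T=\{x_j:x\in\Omega\}$ has measure at most $d(\Omega)$. By
Plancherel's formula, $\norm{v(t,\cdot)}_{L^2}^2\le\norm{v}_{j,\infty}^2$,
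and we integrate this over $T$. For the second inequality, apply
Cauchy--Schwarz on $T$ to $\tilde f(\cdot,\xi')$, and then Plancherel's
formula.
\end{proof}

\section{Fourier multiplier estimates}\label{sec:mult}

\begin{definition}
Let $P$ have degree $N\ge1$. For each pair $\nu=(\alpha,j)$ with
$\partial^\alpha P\not\equiv0$ and $1\le j\le n$, including those with
$\alpha=0$, put
\[
 L_\nu=\frac{\partial_j\partial^\alpha P}{\partial^\alpha P}.
\]
Let $G\subset\R^n$ be the set, of full measure, where none of these
denominators vanishes. Define
\[
 M=\Big(\sum_\nu|L_\nu|^2\Big)^{1/2},\qquad \kappa(P)=\inf_G\,|P|M .
\]
\end{definition}

On $G$ we have $M>0$ and
$|\partial_j\partial^\alpha P|\le M|\partial^\alpha P|$, so by induction
\begin{equation}\label{eq:chain}
 |\partial^\alpha P|\le M^{|\alpha|}|P|\qquad\text{for all }\alpha.
\end{equation}
Both cases of the main theorem will follow from the next result.

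\begin{theorem}\label{th:general}
If $\kappa(P)>0$, then the conclusion of the main theorem holds with
$C=C(n,N)/\kappa(P)$.
\end{theorem}

We start in one variable, with
$\widehat g(\tau)=\int e^{-it\tau}g(t)\,dt$ and $D_t=-i\,d/dt$. For
$z\in\C$ let
\[
 E_z(t)=\begin{cases}
  \phantom{-}ie^{izt}\,\mathbf 1_{t>0},&\operatorname{Im}z\ge0,\\
  -ie^{izt}\,\mathbf 1_{t<0},&\operatorname{Im}z<0.
 \end{cases}
\]
Then $|E_z|\le1$ and $(D_t-z)E_z=\delta$, that is,
$(\tau-z)\widehat{E_z}=1$. If $z$ is not real, then
$\norm{E_z}_{L^1}=1/|\operatorname{Im}z|$.

\begin{lemma}\label{lem:rational}
Let $r$ be a quotient of polynomials of degree at most $m$, with
$|r|\le A$ on $\R$. Then
$\norm{r(D_t)g}_{L^1}\le9^mA\norm{g}_{L^1}$ for $g\in L^1\cap L^2(\R)$.
\end{lemma}

\begin{proof}
For nonreal $z$, the multiplier
\begin{equation}\label{eq:blaschke}
 \frac{\tau-\bar z}{\tau-z}=1+(z-\bar z)\widehat{E_z}(\tau)
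\end{equation}
has norm at most $3$ on $L^1$. We express $r$ as an average of products of
these. By homogeneity it suffices to prove the bound $9^m$ when
$\sup_\R|r|<1$. Write $r=a/b$ in lowest terms. For $|\omega|=1$, neither
$b$ nor $b+\bar\omega a$ has a real zero, and on $\R$
\[
 U_\omega:=\frac{\omega+r}{1+\omega\bar r}
 =\omega\cdot\frac{b+\bar\omega a}{\;\overline{b+\bar\omega a}\;}
  \cdot\frac{\bar b}{b}.
\]
Factoring the two polynomials shows that $U_\omega$ is a constant of
modulus one times at most $2m$ factors of the form \eqref{eq:blaschke}.
Its norm as a multiplier on $L^1$ is therefore at most $9^m$. For fixed
$\tau$, the quotient defining $U_\omega$ is holomorphic in $|\omega|\le1$
and equals $r$ at $\omega=0$. Hence $r$ is the mean of $U_\omega$ over
$|\omega|=1$, and obeys the same bound.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $r$ be as above, and let $p$ and $q\not\equiv0$ be polynomials with
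$\deg q\le N$. Suppose that $\psi=p\,r\,q'/q$ is bounded on $\R$. For
compactly supported $g\in L^2(\R)$, set
\begin{equation}\label{eq:w}
 w=\sum_{q(z)=0}E_z*r(D_t)g,
\end{equation}
with roots repeated according to multiplicity. Then
\[
 p(D_t)w=\psi(D_t)g,\qquad
 \norm{w}_{L^\infty}\le N9^mA\norm{g}_{L^1}.
\]
\end{lemma}

\begin{proof}
The estimate follows from $|E_z|\le1$ and Lemma \ref{lem:rational}. The
function $r\widehat g$ is smooth and bounded with all its derivatives, so
$\widehat w=\sum_z r\widehat g\,\widehat{E_z}$ as tempered distributions.
At a real root $z$, the function $q'/q$ has a pole while $\psi$ is
bounded, so $pr$ vanishes there. Thus, for every root $z$, the rational
function $pr/(\tau-z)$ has no real poles, and we may compute
\[
 p\,\widehat w=\sum_z\widehat g\,\frac{pr}{\tau-z}\,(\tau-z)\widehat{E_z}
 =\widehat g\sum_z\frac{pr}{\tau-z}=\psi\,\widehat g .\qedhere
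\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
On $G$ define
\begin{equation}\label{eq:partition}
 R_\nu=\frac{\overline{L_\nu}}{PM^2},\qquad
 \Psi_\nu=PR_\nu L_\nu=\frac{|L_\nu|^2}{M^2}.
\end{equation}
Then
\[
 |R_\nu|\le1/\kappa(P),\qquad 0\le\Psi_\nu\le1,\qquad\sum_\nu\Psi_\nu=1.
\]
On $\R^n$ the conjugate of a polynomial is a polynomial. Clearing
denominators therefore writes $R_\nu$ as a quotient of polynomials whose
degrees are at most some $m=m(n,N)$.

Fix $\nu=(\alpha,j)$ and split off the $j$th variable. For almost every
$\xi'$, the point $(\tau,\xi')$ lies in $G$ for all but finitely many
$\tau$, and Lemma \ref{lem:ode} applies with
\[
 p=P(\cdot,\xi'),\quad q=\partial^\alpha P(\cdot,\xi'),\quad
 r=R_\nu(\cdot,\xi'),\quad g=\tilde f(\cdot,\xi'),
\]
and $\psi=\Psi_\nu(\cdot,\xi')$. The resulting function $w(t,\xi')$ is
measurable, because the roots in \eqref{eq:w}, ordered lexicographically,
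are Borel functions of $\xi'$, and $r(D_t)g$ is the partial Fourier
transform of $R_\nu(D)f\in L^2$. Define $u_\nu$ by $\tilde u_\nu=w$.
Taking the $L^2(d\xi')$ norm of the estimate in Lemma \ref{lem:ode} gives
\[
 \norm{u_\nu}_{j,\infty}\le\frac{N9^m}{\kappa(P)}\norm{f}_{j,1}.
\]
Pairing the equation in that lemma with $\tilde\phi(\cdot,\xi')$, for
$\phi\in C_0^\infty(\R^n)$, and integrating in $\xi'$ gives
$P(D)u_\nu=\Psi_\nu(D)f$. Hence $u=\sum_\nu u_\nu$ solves $P(D)u=f$. By
Lemma \ref{lem:mixed} each $u_\nu$ satisfies \eqref{eq:main} with constant
$N9^m/\kappa(P)$, and the number of terms is bounded in terms of $n$ and
$N$.
\end{proof}

\section{Estimates for second order operators}\label{sec:second}

\begin{theorem}\label{th:second}
If $P$ has degree two and no real double characteristics, then
$\kappa(P)>0$. Consequently case 1 of the main theorem holds.
\end{theorem}

The following observation is valid in any degree $N\ge1$.

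\begin{lemma}\label{lem:grad}
On any subset of $G$ where $|P|+|\nabla P|$ has a positive lower bound, so
does $|P|M$.
\end{lemma}

\begin{proof}
Choose $\alpha$ with $|\alpha|=N$ such that the constant
$a=|\partial^\alpha P|$ is positive. The definition of $M$ and
\eqref{eq:chain} give
\[
 |P|M\ge|\nabla P|,\qquad (|P|M)^N\ge a|P|^{N-1}.
\]
Use the first inequality where $|\nabla P|\ge|P|$ and the second
elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
It suffices to bound $|P|+|\nabla P|$ from below on $\R^n$. The map
$\nabla P:\R^n\to\C^n$ is affine, so its range is closed. If it has no
zero, we are done. Otherwise we translate a zero to the origin, so that
\[
 P(\xi)=b+\tfrac12H\xi\cdot\xi,\qquad\nabla P(\xi)=H\xi,
\]
where $H$ is symmetric and, by hypothesis, $b\ne0$. Let $\eta$ be the
component of $\xi$ orthogonal to the kernel of $H$ in $\R^n$. Then
$H\xi\cdot\xi=H\xi\cdot\eta$ and $|\eta|\le C|H\xi|$. Hence
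$|b|\le|P|+C|\nabla P|^2$, which gives the lower bound.
\end{proof}

\section{Estimates for higher order operators}\label{sec:higher}

We recall the hypothesis of \cite[Section 6]{BS}. Let $P_N$ be the
principal part of $P$. For a real unit vector $\Theta$ with
$P_N(\Theta)\ne0$ and for $\varepsilon\ge0$, let
$\mathscr B_{\Theta,\varepsilon}$ be the set of $\xi\in\R^n$ for which
$p(\tau)=P(\xi+\tau\Theta)$ has a complex root $z$ with
$|p'(z)|\le\varepsilon$. This set is invariant under translation along
$\Theta$.

\begin{definition}\label{def:adm}
$P$ is \emph{admissible} if it has no double characteristics in $\C^n$ and
\begin{enumerate}
\item for every such $\Theta$ and every $r_0>0$, some
$\mathscr B_{\Theta,\varepsilon}$ with $\varepsilon>0$ lies in the closed
$r_0$-neighborhood of $\mathscr B_{\Theta,0}$;
\item $\mathscr B_{\Theta,0}\cap\Theta^\perp$ is compact for two such
vectors $\Theta_1,\Theta_2$ that are not parallel.
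\end{enumerate}
\end{definition}

\begin{theorem}\label{th:higher}
If $P$ is admissible, then $\kappa(P)>0$. Consequently case 2 of the main
theorem holds.
\end{theorem}

\begin{proof}
By the two conditions, there is an $\varepsilon>0$ such that
$\mathscr B_{\Theta_i,\varepsilon}$ lies within bounded distance of the
line $\R\Theta_i$, for $i=1,2$. These lines are not parallel, so
$\mathscr B_{\Theta_1,\varepsilon}\cap\mathscr B_{\Theta_2,\varepsilon}$
lies in a closed ball $K$. On $K$ the function $|P|+|\nabla P|$ has a
positive minimum, and Lemma \ref{lem:grad} bounds $|P|M$ from below on
$G\cap K$.

Now let $\xi\in G\setminus K$, and choose $\Theta\in\{\Theta_1,\Theta_2\}$
with $\xi\notin\mathscr B_{\Theta,\varepsilon}$. Each of the $N$ roots $z$
of $p(\tau)=P(\xi+\tau\Theta)$ satisfies $|p'(z)|>\varepsilon$. By
Taylor's formula and \eqref{eq:chain}, it also satisfies
\[
 |P(\xi)|=|P(\xi+z\Theta)-P(\xi)|
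 \le|P(\xi)|\big(e^{\sqrt n\,M(\xi)|z|}-1\big),
\]
so that $\sqrt n\,M(\xi)|z|\ge\log2$. The partial fraction expansion of
$1/p$, evaluated at $\tau=0$, gives
\[
 \frac1{|P(\xi)|}\le\sum_{p(z)=0}\frac1{|z|\,|p'(z)|}
 \le\frac{N\sqrt n}{\varepsilon\log2}\,M(\xi).\qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\section{Examples}

It is often easier to check $\kappa(P)>0$ directly than to check
admissibility.

\begin{example}
For $P=k^2+i\varepsilon-|\xi|^2$, with $k>0$ and $\varepsilon\ge0$,
\[
 |P|^2M^2=4|\xi|^2+|P|^2\sum_j\xi_j^{-2}
 \ge5|\xi|^2-2k^2+k^4|\xi|^{-2}\ge k^2 .
\]
So \eqref{eq:main} holds with $C=C(n)/k$, uniformly in $\varepsilon$. For
$\varepsilon>0$ the only tempered solution is
$(\Delta+k^2+i\varepsilon)^{-1}f$. Letting $\varepsilon\downarrow0$ gives
the estimate for the outgoing solution of the Helmholtz equation.
\end{example}

\begin{example}
Let $P=\xi_1^2\xi_2^2-1$, an example from \cite{BS}. Where $|P|<1/2$ we
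have $|\nabla P|=2|\xi_1\xi_2||\xi|\ge(2|\xi_1\xi_2|)^{3/2}>1$. Lemma
\ref{lem:grad} gives $\kappa(P)>0$.
\end{example}

We turn to the limits of the theorem. Let $B_\rho$ be the open ball of
radius $\rho$ about the origin. The standard test on modulated bump
functions shows that Theorem \ref{th:general} misses no operator.

\begin{proposition}\label{prop:nec}
If $P$ has degree $N\ge1$ and satisfies the conclusion of the main theorem
with constant $C$, then $\kappa(P)\ge c(n,N)/C>0$.
\end{proposition}

\begin{proof}
Take $D_r=D_s=B_\rho$ and $f=\phi\in C_0^\infty(B_\rho)$. Then
\[
 \norm{\phi}_{L^2}^2=\langle u,P(D)^*\phi\rangle
 \le2C\rho\,\norm{\phi}_{L^2}\norm{P(D)\phi}_{L^2}.
\]
Fix a nonzero $\chi\in C_0^\infty(B_1)$. Given $\xi\in G$, choose
$\rho=M(\xi)$ and $\phi(x)=e^{ix\cdot\xi}\chi(x/\rho)$. Leibniz' formula
and \eqref{eq:chain} give
\[
 1\le2C\rho\sum_{|\alpha|\le N}
 \frac{|\partial^\alpha P(\xi)|}{\rho^{|\alpha|}}\,
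 \frac{\norm{D^\alpha\chi}_{L^2}}{\alpha!\,\norm{\chi}_{L^2}}
 \le C\,C'(n,N)\,M(\xi)|P(\xi)|.\qedhere
\]
\end{proof}

Finally we justify the correction made in the introduction. As in
\cite{Cairo}, we superpose many plane waves whose frequencies have few
resonances along any one line. Since we need no rate of growth,
equidistribution can replace the incidence estimates of that paper.
Quantitative counterexamples for the Fourier extension operator are in
\cite{Cairo,Power}.

\begin{proposition}[Non-example]\label{prop:false}
For $P(D)=\Delta+1$ on $\R^2$, the conclusion of the main theorem is false
if $d$ is replaced by the quantity $\ell$ of \eqref{eq:ell}.
\end{proposition}

\begin{proof}
Fix $m\ge2$. Choose unit vectors $\eta_j=(\cos\theta_j,\sin\theta_j)$,
$1\le j\le m$, so that the numbers
$\det(\eta_i,\eta_j)=\sin(\theta_j-\theta_i)$, $i<j$, are linearly
independent over $\mathbb Q$. Almost every choice of angles will do,
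because a nontrivial rational combination of these functions is a nonzero
trigonometric polynomial. For $a\in\Z^m$ put $v_a=\sum a_j\eta_j$. Since
\[
 \det(v_a,v_b)=\sum_{i<j}(a_ib_j-a_jb_i)\det(\eta_i,\eta_j),
\]
the vectors $v_a,v_b$ are linearly independent whenever $a,b$ are. This
has two consequences:
\begin{enumerate}
\item[(i)] $v_a\ne0$ for $a\ne0$;
\item[(ii)] for each unit vector $\Theta$ there is an index $i$ such that
$v_a\cdot\Theta\ne0$ for all $a\ne0$ with $a_i=0$.
\end{enumerate}
For (ii), if $v_b\cdot\Theta=0$ for some $b\ne0$, take $i$ with $b_i\ne0$.
If there is no such $b$, take any $i$.

Consider the bounded open sets
\[
 S_\rho=\{x\in B_\rho:\cos(\eta_j\cdot x)>\tfrac12\text{ for all }j\}.
\]
Each inequality confines a phase to one third of the circle. We claim
that
\begin{equation}\label{eq:weyl}
 \lim_{\rho\to\infty}\frac{|S_\rho|}{\pi\rho^2}=3^{-m},\qquad
 \limsup_{\rho\to\infty}\frac{\ell(S_\rho)}{2\rho}\le3^{1-m}.
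\end{equation}
We use Weyl's criterion: probability measures on a torus whose nontrivial
Fourier coefficients tend to zero converge to Haar measure on every
product of arcs. By (i), the mean of $e^{iv_a\cdot x}$ over $B_\rho$ tends
to zero for $a\ne0$, which gives the first limit. For the second, take any
sequence of segments of lengths $2\rho\to\infty$. Pass to a subsequence
whose directions $\Theta_\rho$ converge to some $\Theta$, and choose $i$
by (ii). If $a\ne0$ and $a_i=0$, the mean of $e^{iv_a\cdot x}$ over the
segment has modulus at most $1/(\rho|v_a\cdot\Theta_\rho|)$, which tends
to zero. So the proportion of the segment on which the $m-1$ inequalities
with $j\ne i$ hold tends to $3^{1-m}$. Every chord of $B_\rho$ lies in a
segment of length $2\rho$, and \eqref{eq:weyl} follows.

Let $U=\sum_je^{i\eta_j\cdot x}$. Then $(\Delta+1)U=0$, and $|U|>m/2$ on
$S_\rho$. Fix $\chi\in C_0^\infty(B_2)$, independent of $m$ and equal to
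one on $B_1$, and put $\phi=\chi(x/\rho)U$. We have
\[
 (\Delta+1)\phi=2\rho^{-1}(\nabla\chi)(x/\rho)\cdot\nabla U
  +\rho^{-2}(\Delta\chi)(x/\rho)\,U .
\]
The last term tends to zero in $L^2(\R^2)$. Rescaling and applying the
Riemann--Lebesgue lemma to the cross terms, we get
\begin{equation}\label{eq:error}
 \lim_{\rho\to\infty}\norm{(\Delta+1)\phi}_{L^2}^2
 =4\sum_j\norm{\eta_j\cdot\nabla\chi}_{L^2}^2
 \le4m\norm{\nabla\chi}_{L^2}^2 .
\end{equation}

Suppose that the theorem held with $\ell$ and some constant $C$. Apply it
with $D_s=S_\rho$, $f=U\mathbf 1_{S_\rho}$ and $D_r=B_{2\rho}$. Whichever
solution $u$ it provides,
\[
 \norm{f}_{L^2}^2=\langle f,\phi\rangle=\langle u,(\Delta+1)\phi\rangle
 \le C\sqrt{4\rho\,\ell(S_\rho)}\,\norm{f}_{L^2}
 \norm{(\Delta+1)\phi}_{L^2}.
\]
Therefore
\[
 \tfrac14m^2|S_\rho|\le\norm{f}_{L^2}^2
 \le4C^2\rho\,\ell(S_\rho)\,\norm{(\Delta+1)\phi}_{L^2}^2 .
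\]
Divide by $\rho^2$ and let $\rho\to\infty$. By \eqref{eq:weyl} and
\eqref{eq:error}, $\pi m\le384\,C^2\norm{\nabla\chi}_{L^2}^2$, which is
false for large $m$.
\end{proof}

\section{Conclusions}

A scalar equation of order $N\ge1$ with constant coefficients can be
solved with the estimate \eqref{eq:main} exactly when $\kappa(P)>0$. The
best constant is $1/\kappa(P)$ up to factors depending only on $n$ and
$N$, which we have not tried to optimize. The solution is given by an
explicit formula that is linear in $f$, commutes with translations, and
uses only the coordinate directions.

Projections cannot be replaced by intersections with lines for arbitrary
sets. For the extension operator of a uniformly convex plane curve, Hao,
Wang and Zhang \cite{HWZ} have shown that $\ell$ does suffice on
semialgebraic sets of bounded complexity. We do not know whether the
analogous form of \eqref{eq:main} holds whenever $\kappa(P)>0$.

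\end{document}
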